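\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\tran}{^\intercal}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\MCP}{MCP}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stability of generalized Symanzik polynomials]{A short proof of the stability theorem for generalized Symanzik polynomials}
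\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of the two Symanzik polynomials of a graph changes by a bounded amount under a bounded perturbation of the metric, however large and unequal the edge lengths are. This theorem of Amini was extended by Piquerez to simplicial complexes and to hyperdeterminants of any even order. Both proofs go through a classification of the connected components of an exchange graph.

We prove the general theorem in about a page, from two elementary lemmas on hyperdeterminants. In the coordinates of a Hepp sector, all the required cancellations come from the equality of two leading coefficients. The same computation handles any number of parameters, and it uses no matroid theory.

In an independent last section, we also shorten the proof of the classification of the components of the exchange graph of a matroid.
\end{abstract}

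\maketitle

%%%
\section{Introduction}

This paper gives a short and self-contained proof of the \emph{stability theorem} for generalized Symanzik polynomials, due to Piquerez~\cite[Theorem~6.1]{Piq19}.

We first recall the classical setting. Consider a connected graph $G$ with edge lengths $y_e$, and with real momenta on its vertices whose sum is zero. Its two Symanzik polynomials are
\[ \psi_G=\sum_{T}\prod_{e\notin T}y_e \qquad\text{and}\qquad \phi_G=\sum_{F}\mathfrak p(F)^2\prod_{e\notin F}y_e. \]
Here $T$ runs over the spanning trees, $F$ runs over the spanning forests with two components, and $\mathfrak p(F)$ is the total momentum of either component. With $Y=\diag(y_e)$, one has $\psi_G=\det(VYV\tran)$ and $\phi_G=\det(WYW\tran)$. The rows of $V$ form a basis of the lattice of cycles, and $W$ has one more row, a chain whose boundary is the vector of momenta. The generalized polynomials of~\cite{Piq19} arise when the cycles of $G$ are replaced by the kernel of any matrix, such as a simplicial boundary operator, and the determinant by Cayley's hyperdeterminant of even order $k$. The stability theorem controls the ratio of the two polynomials when a bounded term is added to $Y$.

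\medskip

The question comes from the asymptotics of the height pairing on degenerating curves, studied by Amini, Bloch, Burgos Gil and Fres\'an~\cite{ABBF}. Amini~\cite[Theorem~1.1]{Ami19} proved the theorem for graphs, by describing the components of a graph of exchanges between spanning trees and spanning $2$-forests. Burgos Gil, Holmes and de Jong~\cite{BHJ18} obtained a related estimate in their work on normlike functions. It goes beyond graphs, but it concerns the order $2$ and symmetric perturbations, and it relies on inverting a matrix.

To our knowledge, the only earlier proof for all even orders is that of~\cite[Sections~5 and~6]{Piq19}, which develops Amini's method. It first classifies the components of the exchange graph of a matroid. It then indexes the terms to be estimated by the vertices of a second graph, and separates special components from ordinary ones. Each ordinary component is identified with a component of the exchange graph, and its terms are cancelled in pairs by following signs and ratios of minors along paths. None of these steps is needed here.

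\medskip

Our tools are classical. The first is the decomposition of the space of lengths according to their order, which goes back to Hepp~\cite{Hep66}. In each of these \emph{Hepp sectors}, a single monomial dominates the first Symanzik polynomial; see~\cite{Pan23} for a modern account. Sorting the variables and using the resulting flag of subspaces is also part of the approach of~\cite{BHJ18}. The second tool is the \emph{partial factorization} of Symanzik polynomials, found for instance in~\cite{BEK06} and~\cite[Section~4.5]{Piq19}. Our contribution is to notice that this factorization survives the perturbation, which enters only through a factor common to the two polynomials, and that this alone implies the theorem.

\subsection{Stability theorem}

For $k=2$, Theorem~\ref{thm:stability} says that
\[ \frac{f_2}{f_1}-\frac{g_2}{g_1}:=\frac{\det(WYW\tran)}{\det(VYV\tran)}-\frac{\det(W(Y+Z)W\tran)}{\det(V(Y+Z)V\tran)} \]
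stays bounded when $Z$ ranges over a bounded set of matrices and all the $y_i$ are large enough. For general $k$, the perturbation $Z$ is a $k$-linear form. No symmetry is required of it.

The proof is the same for every $k$. Sort the lengths so that $y_1\geq\dots\geq y_n\geq1$, and write $y_i=s_is_{i+1}\cdots s_n$, so that all $s_j\geq1$. Then $f_1$ and $g_1$ have the size of a single monomial $M$. To bound $f_2g_1-f_1g_2$ by a multiple of $M^2$, it is enough to compare degrees in each $s_j$ \emph{separately}. The degrees of $f_2g_1$ and $f_1g_2$ exceed that of $M^2$ by at most one, and the partial factorization shows that the two excess terms are equal.

We treat any number of parameters at once, so that~\cite[Corollary~6.7]{Piq19} is proved along with the theorem.

\subsection{Exchange graph of a matroid}

Although we do not use the classification of the components of the exchange graph~\cite[Theorem~5.13 and Corollary~5.15]{Piq19}, it has its own interest, and we include a short proof of it (Theorem~\ref{thm:exchange}). This proof keeps two ideas of Amini and Piquerez: studying the elements that never move, and comparing two vertices at minimal distance. The saving comes from treating the whole graph first, and only afterwards making the exchanges alternate.

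\subsection*{Notations and conventions}

Throughout, $n$ is a positive integer and $k$ is a positive even integer. We write $[n]=\{1,\dots,n\}$, and $y^I=\prod_{i\in I}y_i$ for $I\subseteq[n]$. The set of real matrices with $m$ rows and $n$ columns is $\M_{m,n}(\R)$. If $I$ is a subset of $[n]$ or a sequence in $[n]$, then $A_I$ is the matrix formed by the corresponding columns of $A$. Adding an element to a set and removing one are written $I+e$ and $I-e$.

\subsection{Structure of the paper}

Section~\ref{sec:hyperdet} proves the two lemmas on hyperdeterminants, and Section~\ref{sec:variation} deduces the stability theorem. Section~\ref{sec:exchange}, on the exchange graph, is independent of both.

%%%
\section{Hyperdeterminants and Symanzik polynomials}
\label{sec:hyperdet}

\subsection{Preliminaries}

A \emph{form} is a $k$-linear form $T$ on $\R^n$, not necessarily symmetric. Its \emph{entries} are its values $t_{p_1,\dots,p_k}$ on $k$-tuples of standard basis vectors. They may be real numbers or real polynomials. The diagonal form $Y=\diag^k(y_1,\dots,y_n)$ has the entry $y_p$ at $(p,\dots,p)$, and its other entries are zero.

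\begin{definition}
Let $A\in\M_{m,n}(\R)$ have rows $a_1,\dots,a_m$. The \emph{hyperdeterminant of $T$ on $A$} is
\begin{equation} \label{eqn:D}
D_A(T):=\frac1{m!}\sum_{\tau_1,\dots,\tau_k\in\mathfrak S_m}\sgn(\tau_1)\cdots\sgn(\tau_k)\prod_{i=1}^mT(a_{\tau_1(i)},\dots,a_{\tau_k(i)}).
\end{equation}
It equals $1$ if $m=0$.
\end{definition}

For $k=2$, this is $\det(ATA\tran)$. The next lemma contains the usual change of basis and Cauchy--Binet formulas.

\begin{lemma} \label{lem:basic}
For $A\in\M_{m,n}(\R)$ and $P\in\M_{m,m}(\R)$, one has
\[ D_{PA}(T)=\det(P)^kD_A(T)\qquad\text{and}\qquad D_A(Y)=\sum_{I\subseteq[n],\ \abs I=m}\det(A_I)^k\,y^I. \]
\end{lemma}

\begin{proof}
Expand each factor of~\eqref{eqn:D} by multilinearity, and sum over each $\tau_j$. This gives
\[ D_A(T)=\frac1{m!}\sum_{\varphi_1,\dots,\varphi_k\colon[m]\to[n]}\det(A_{\varphi_1})\cdots\det(A_{\varphi_k})\prod_{i=1}^mt_{\varphi_1(i),\dots,\varphi_k(i)}, \]
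and the first formula follows. If $T=Y$, a term vanishes unless all the $\varphi_j$ are the same injective map. As $k$ is even, each of the $m!$ injections with image $I$ contributes $\det(A_I)^ky^I$ to the sum.
\end{proof}

\subsection{Partial factorization}

The following lemma is an instance of the minor summation formula for hyperdeterminants (see~\cite[Proposition~3.9]{AY21}). We prove it directly.

\begin{lemma} \label{lem:factorization}
Split $A\in\M_{m,n}(\R)$ into its first $d$ rows $A'$ and its remaining rows $A''$. Let $S$ and $T$ be forms that do not involve the variable $s$. Assume that $S$ vanishes whenever one of its arguments is a row of $A''$. Then
\[ D_A(sS+T)=s^d\,D_{A'}(S)\,D_{A''}(T)+(\text{terms of degree less than $d$ in $s$}). \]
\end{lemma}

\begin{proof}
As $k$ is even, a term of~\eqref{eqn:D} is unchanged when all the $\tau_j$ are composed on the right with the same permutation. Hence
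\[ D_A(sS+T)=\sum_{\tau_2,\dots,\tau_k\in\mathfrak S_m}\sgn(\tau_2)\cdots\sgn(\tau_k)\prod_{i=1}^m(sS+T)(a_i,a_{\tau_2(i)},\dots,a_{\tau_k(i)}). \]
The form $S$ contributes nothing to the factors with $i>d$. So each product has degree at most $d$ in $s$, and its coefficient of $s^d$ is
\[ \prod_{i\leq d}S(a_i,a_{\tau_2(i)},\dots,a_{\tau_k(i)})\ \prod_{i>d}T(a_i,a_{\tau_2(i)},\dots,a_{\tau_k(i)}). \]
This vanishes unless every $\tau_j$ preserves $[d]$, and hence its complement. The signed sum over such permutations is $D_{A'}(S)\,D_{A''}(T)$.
\end{proof}

%%%
\section{Variation of Symanzik rational fractions}
\label{sec:variation}

Fix a matrix $V\in\M_{m,n}(\R)$ of rank $m\geq0$, a matrix $W$ obtained by adding $l\geq1$ arbitrary rows to $V$, and a real number $K>0$. As above, $Y=\diag^k(y_1,\dots,y_n)$.

\begin{theorem}[Stability] \label{thm:stability}
There are constants $c,C>0$, depending only on $k$, $V$, $W$ and $K$, with the following property. For all $y_1,\dots,y_n\geq C$ and every form $Z$ with entries in $[-K,K]$, the numbers $D_V(Y)$ and $D_V(Y+Z)$ are positive, and
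\[ \left|\frac{D_W(Y)}{D_V(Y)}-\frac{D_W(Y+Z)}{D_V(Y+Z)}\right|\leq c\,\max_{i\in[n]}y_i^{\,l-1}. \]
In particular, the difference is bounded if $l=1$.
\end{theorem}

\begin{remark}
In~\cite[Section~6]{Piq19}, the rows of $V$ are a basis of the kernel of a real matrix $U$, and the added rows are preimages of the parameters under $U$. The quantities written there as $\|\mathbf v\tran\|^k_{y+z}$ and $\|\mathbf w\tran\|^k_{y+z}$ are by definition $D_V(Y+Z)$ and $D_W(Y+Z)$. Both $y$ and $Z$ are functions of a point $t$, with $Z$ bounded, so our constants do not depend on $t$. Thus the case $l=1$ is Theorem~6.1 of that paper, and the general case is its Corollary~6.7.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Set
\[ f_1:=D_V(Y),\qquad f_2:=D_W(Y),\qquad g_1:=D_V(Y+Z),\qquad g_2:=D_W(Y+Z). \]
The $y_i$ can be ordered in finitely many ways, so it suffices to find constants for each order. After renumbering the coordinates, we assume that $y_1\geq\dots\geq y_n\geq1$.

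By Lemma~\ref{lem:basic}, an invertible row operation on $V$, applied also to the copy of $V$ in $W$, multiplies the four quantities by the same positive constant. Permuting the rows of $W$ changes nothing. We may therefore assume that $V$ is in row echelon form with all pivots equal to $1$, and that $W$ consists of the $l$ added rows followed by $V$.

Let $B\subseteq[n]$ be the set of pivot columns of $V$, and let $d_j:=\abs{B\cap[j]}$. Put $s_j:=y_j/y_{j+1}$ for $j<n$, and $s_n:=y_n$. Then every $s_j$ is at least $1$, and $y_i=s_is_{i+1}\cdots s_n$. Since $\det(V_B)=1$ and $k$ is even, Lemma~\ref{lem:basic} gives
\begin{equation} \label{eqn:lower}
f_1\geq M,\qquad\text{where }M:=y^B=s_1^{d_1}\cdots s_n^{d_n}.
\end{equation}
From now on, we regard $f_1,f_2,g_1,g_2$ as polynomials in $s_1,\dots,s_n$. The zero polynomial has degree $-\infty$.

\begin{claim} \label{claim:degrees}
For every $j\in[n]$,
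\[ \deg_{s_j}(g_1-f_1)\leq d_j\qquad\text{and}\qquad\deg_{s_j}(f_2g_1-f_1g_2)\leq2d_j+l-1. \]
The first inequality is strict for $j=n$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $d=d_j$ and $Y=s_jS+T$, with
\[ S=\diag^k(y_1/s_j,\dots,y_j/s_j,0,\dots,0),\qquad T=\diag^k(0,\dots,0,y_{j+1},\dots,y_n). \]
Neither $S$ nor $T$ involves the variable $s_j$. Let $V''$ consist of the last $m-d$ rows of $V$, which are also the last rows of $W$. Let $V'$ consist of the other $d$ rows of $V$, and $W'$ of the other $d+l$ rows of $W$. By the echelon form, the first $j$ columns of $V''$ are zero, so $S$ vanishes whenever one of its arguments is a row of $V''$. Lemma~\ref{lem:factorization} yields
\begin{align*}
f_1&=s_j^{d}\,D_{V'}(S)\,D_{V''}(T)+\cdots, & g_1&=s_j^{d}\,D_{V'}(S)\,D_{V''}(T+Z)+\cdots,\\
f_2&=s_j^{d+l}\,D_{W'}(S)\,D_{V''}(T)+\cdots, & g_2&=s_j^{d+l}\,D_{W'}(S)\,D_{V''}(T+Z)+\cdots,
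\end{align*}
where the dots stand for lower powers of $s_j$. The first line gives the first inequality. For $j=n$ it is strict, because $V''$ has no rows and so $D_{V''}(T)=D_{V''}(T+Z)=1$. Finally, $f_2g_1$ and $f_1g_2$ have degree at most $2d+l$ in $s_j$, and in both of them the coefficient of $s_j^{2d+l}$ is
\[ D_{V'}(S)\,D_{W'}(S)\,D_{V''}(T)\,D_{V''}(T+Z). \qedhere \]
\end{proof}

The coefficients of $g_1-f_1$ and of $f_2g_1-f_1g_2$ are fixed polynomials in the entries of $Z$. Hence the sum of their absolute values is at most a constant $c_0\geq1$ that does not depend on $Z$. Since every $s_j\geq1$ and $s_1\cdots s_n=y_1$, the claim gives
\[ \abs{g_1-f_1}\leq c_0\,M/y_n\qquad\text{and}\qquad\abs{f_2g_1-f_1g_2}\leq c_0\,M^2y_1^{\,l-1}. \]
If $y_n\geq2c_0$, the first bound and~\eqref{eqn:lower} show that $g_1\geq M/2$. Therefore
\[ \left|\frac{f_2}{f_1}-\frac{g_2}{g_1}\right|=\frac{\abs{f_2g_1-f_1g_2}}{f_1g_1}\leq2c_0\,y_1^{\,l-1}. \qedhere \]
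\end{proof}

\begin{example}
The cancellation is already visible for $k=2$, $V=(0\ \ 1)$ and $W=\mathrm{Id}_2$. Here $M=y_2$ and
\[ f_1=y_2,\quad f_2=y_1y_2,\quad g_1=y_2+z_{22},\quad g_2=(y_1+z_{11})(y_2+z_{22})-z_{12}z_{21}. \]
The part of degree one in $s_1=y_1/y_2$ is $y_1y_2(y_2+z_{22})$ in both $f_2g_1$ and $f_1g_2$. It depends on $Z$ and is not bounded by a multiple of $M^2$. Once it is cancelled, we are left with $f_2g_1-f_1g_2=-z_{11}y_2^2-\det(Z)\,y_2$.
\end{example}

%%%
\section{Exchange graph for matroids}
\label{sec:exchange}

The stability theorem being proved, we turn to the classification on which its original proof was based. Fix a finite matroid of rank $r$ with closure operator $\cl$. We use one standard fact beyond the definitions. If $J$ is independent and $e\in\cl(J)$, there is a least subset of $J$ whose closure contains $e$. This subset is $\{e\}$ if $e\in J$. Otherwise it is obtained by removing $e$ from the unique circuit contained in $J+e$ \cite[Proposition~1.1.6]{Oxl11}.

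\begin{definition}
The vertices of the \emph{exchange graph} $\G$ are the ordered pairs $(I,J)$ of independent sets. An element $e$ is \emph{movable} at $(I,J)$ if it lies in $I\setminus\cl(J)$ or in $J\setminus\cl(I)$. Moving it gives $(I-e,J+e)$ or $(I+e,J-e)$ respectively. These moves are reversible, and they are the edges of $\G$. For $1\leq p\leq r$ and $0\leq q<r$, the graph $\G_{p,q}$ is the subgraph induced on the pairs of sizes $(p,q)$ and $(p-1,q+1)$.

A \emph{codependent pair} of $(I,J)$ is a pair $(I_0,J_0)$ with $I_0\subseteq I$, $J_0\subseteq J$ and $\cl(I_0)=\cl(J_0)$.
\end{definition}

The multiset union $I\uplus J$ is constant on each component of $\G$. The next lemma gives a second invariant, the \emph{maximal codependent pair}.

\begin{lemma} \label{lem:fixed}
Let $F$ be the set of elements of $I\cup J$ that are movable at no vertex of the component of $(I,J)$ in $\G$. Then $\MCP(I,J):=(I\cap F,J\cap F)$ is constant on this component, and it is the largest codependent pair of $(I,J)$.
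\end{lemma}

\begin{proof}
The pair is constant because the elements of $F$ never move. The elements of a codependent pair of $(I,J)$ lie in $\cl(I)\cap\cl(J)$, so they are not movable at $(I,J)$. Such a pair is thus a codependent pair of every neighbor, and by induction of every vertex of the component. Hence its elements belong to $F$.

It remains to see that $(I\cap F,J\cap F)$ is codependent. Let $e\in F$. At every vertex $(I',J')$ of the component, we have $e\in\cl(J')$. The least subset of $J'$ whose closure contains $e$ is the same at two adjacent vertices, because their second sets are nested. So this subset is constant on the component. Its elements never move, and it is therefore contained in $J\cap F$. Thus $\cl(J\cap F)=\cl(F)$, and by symmetry $\cl(I\cap F)=\cl(F)$.
\end{proof}

\begin{theorem} \label{thm:exchange}
Two vertices $(I,J)$ and $(I',J')$ lie in the same component of $\G$ exactly when
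\[ I\uplus J=I'\uplus J'\qquad\text{and}\qquad\MCP(I,J)=\MCP(I',J'). \]
For two non-isolated vertices of $\G_{p,q}$, the same criterion decides whether they lie in the same component of $\G_{p,q}$.
\end{theorem}

\begin{proof}
We have seen that the conditions are necessary. Assume that they hold.

\smallskip
\emph{The graph $\G$.} Choose the two vertices within their components so that the symmetric difference $N:=I\triangle I'$ has minimal size. Note that $I\setminus I'=J'\setminus J$ and $I'\setminus I=J\setminus J'$. No element of $N$ is movable at either vertex, since moving it would shrink $N$. So $N$ is contained in the closure of each of $I,J,I',J'$, which gives $\cl(I)=\cl(I')$ and $\cl(J)=\cl(J')$.

Consequently, an element movable at $(I,J)$ is movable in the same direction at $(I',J')$. Moving it at both vertices gives another minimal choice, with the same set $N$. By induction, every vertex of the first component occurs in such a choice. Hence $N\subseteq F$, with $F$ as in Lemma~\ref{lem:fixed}. As $(I\cap F,J\cap F)=\MCP(I',J')$, we obtain
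\[ I\setminus I'\subseteq I\cap F\subseteq I'\qquad\text{and}\qquad J\setminus J'\subseteq J\cap F\subseteq J'. \]
So $N$ is empty, and the two components coincide.

\smallskip
\emph{The graph $\G_{p,q}$.} Join the two vertices by a walk in $\G$. Let $\rho$ be the rank of $I\cup J$, which is constant along the walk. The endpoints are not isolated in $\G_{p,q}$, so $\rho\geq\max(p,q+1)$. A vertex $(I,J)$ of the walk lies outside $\G_{p,q}$ when $\abs I>p$ or when $\abs J>q+1$.

Suppose that a vertex of the first kind occurs, and take one with $h:=\abs I$ maximal. Its neighbors on the walk are of the form $(I-a,J+a)$ and $(I-b,J+b)$. If $a=b$, we delete these two steps. If $a\neq b$ and $J+a+b$ is independent, we pass through $(I-a-b,J+a+b)$ instead of $(I,J)$. In the remaining case, $\cl(J+a)=\cl(J+b)$. This set has rank $\abs J+1\leq q<\rho$, so it misses some $e\in I$. We then take the detour whose second sets are
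\[ J+a,\quad J+a+e,\quad J+e,\quad J+b+e,\quad J+b. \]
These sets are independent, and so are the corresponding first sets, which are subsets of $I$.

In all cases, the new vertices have first sets of size $h-1$ or $h-2$. As $h-2\geq p-1$, none of them is of the second kind. Finitely many such replacements therefore remove all vertices of the first kind. The symmetric argument, which uses $\rho\geq p$, then removes those of the second kind without creating any of the first. The resulting walk lies in $\G_{p,q}$.
\end{proof}

\end{document}
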